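# Rate-optimal drift estimation for Ornstein–Uhlenbeck processes driven by a general Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the drift of a discretely observed Ornstein–Uhlenbeck process whose driving Lévy process is unknown. Only a moment of some positive order is assumed. We express the optimal rate through the law of the innovations. We then construct one estimator that, with $n$ observations, is as accurate as any procedure that knows the Lévy triplet and uses $n/(\log n)^C$ observations. This holds for every driving process when the sampling step is fixed, and at every frequency when the Lévy density is monotone near zero. For arbitrary Lévy measures and step $\Delta\to0$ the loss in sample size is at most $(\log n/\Delta)^C$, and no estimator can keep it below $\Delta^{-c}$.

## 1. Introduction

Let $L$ be a Lévy process with triplet $(b,\sigma^2,\nu)$ and let $X$ solve
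$$dX_t=-aX_t\,dt+dL_t,\qquad a>0,$$
with $X_0$ independent of $L$. We want to estimate $a$ from $X_0,X_\Delta,\dots,X_{n\Delta}$ when the triplet is unknown. The step $\Delta=\Delta_n$ may be fixed or tend to zero, and $T_n=n\Delta_n\to\infty$.

These processes are standard volatility models [2], and the drivers used there often have no Gaussian part. The attainable accuracy depends strongly on $L$. It is $T_n^{-1/2}$ for Brownian noise, while for gamma noise at high frequency it beats every power of $n$.

Mai [18] pointed out that no efficient estimator was available for a general $L$. He obtained one by jump filtering when $\sigma>0$, under conditions on moments, small jumps and sampling. This approach was extended to nonlinear equations in [10] and [1]. Heavy tails under continuous observation are treated in [11], locally stable noise in [20, 6, 16], and subordinators in [5]. At a fixed step, adaptive estimation for autoregressions [15] applies when the innovations have finite Fisher information. Each of these results prescribes the type of the noise.

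Here the type is left open. We measure the cost of not knowing $L$ by the factor by which the sample must be enlarged, and call it the *price*. Our results are the following.

1. An explicit function $\omega$ of the innovation law determines the optimal rate, regular or not, for the models in 2.
2. One estimator has price $(\log n)^C$ for every $L$ at a fixed step. It has the same price at every frequency if $\nu$ is monotone near zero, up to a finite measure.
3. Over all $L$, the best possible price at high frequency lies between $\Delta^{-c}$ and $(\log n/\Delta)^C$. In particular, no estimator matches the known-$L$ benchmark for every Lévy process when $\Delta\to0$.

The underlying mathematical question is whether a few local averages can detect a translation of an infinitely divisible law as well as the likelihood ratio does. We show that they can under a mild condition on the jumps. In each frequency band the information is concentrated near one point, because a large jump damps that band. The discount factor $e^{-as}$ enforces this condition automatically, but only at relative resolution $\Delta$. This explains the difference between 2 and 3.

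The closest work concerns location estimation with an unknown density. Compton and Valiant [8] attain the two-point rate of Le Cam and Donoho–Liu [9], up to logarithms in the sample size, for centred mixtures of symmetric log-concave laws. They show that this is impossible for symmetric unimodal laws. From them we take the benchmark, the idea of accepting parameter values that pass local tests, and the use of a random family in the lower bound. See also [22, 7, 14, 17], and [12] for known singular densities. Our innovations need not be symmetric, unimodal, or finite mixtures of log-concave laws. Bounds on the $L^1$ modulus of infinitely divisible densities are given in [3].

The results concern rates. We do not obtain sharp constants, optimize the exponents $c$ and $C$, or address computation.

Section 2 sets up the benchmark. Section 3 studies translations of infinitely divisible laws. Section 4 contains the estimator and its optimality, Section 5 the impossibility result, and Section 6 examples.

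## 2. The benchmark

From now on $X_k$ stands for $X_{k\Delta}$. Then
$$X_{k+1}=\rho X_k+\varepsilon_{k+1},\qquad \rho=e^{-a\Delta},$$
where the $\varepsilon_k$ are i.i.d. with the law $f$ of $\varepsilon=\int_0^\Delta e^{-as}dL_s$. Let $P_m^a$ be the law of $(X_0,\dots,X_m)$, and let $\|\cdot\|$ denote the total variation norm.

**Assumption 2.1.**

(i) $L$ is not deterministic and $E|L_1|^\kappa<\infty$ for some $\kappa>0$. The laws of $L$ and $X_0$ are fixed.

(ii) $\sup_n\Delta_n<\infty$ and $T_n\to\infty$.

(iii) Drift values $a,\tilde a$ may depend on $n$ but stay in a compact subset of $(0,\infty)$.

**Definition 2.2.** An estimator $\hat a_n$ has *price at most $B_n$ at $L$* if the following holds with $m=\lfloor n/B_n\rfloor$. Whenever $|\tilde a-a|\ge e^{-n^2}$ and $\|P_m^a-P_m^{\tilde a}\|$ stays away from zero along a subsequence, $(\hat a_n-a)/(\tilde a-a)\to0$ in $P_n^a$-probability along it.

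Thus $\hat a_n$ resolves every difference that a test knowing $L$ can detect from $m$ observations. The bound $e^{-n^2}$ serves to exclude exact recovery.

For finite measures put $h(g,\tilde g)^2=\int(\sqrt g-\sqrt{\tilde g})^2$. This is jointly convex, subadditive, and at most $\|g-\tilde g\|$. Moreover $h^2\le\int(g-\tilde g)^2/(g+\tilde g)\le2h^2$. Write $\tau_t$ for translation and $h_g(t)=h(g,\tau_tg)$. The next bound is standard (cf. [13], Chapter V).

**Lemma 2.3.** Let $P,\tilde P$ be laws of $m$-step processes with the same initial law. Let $h_k$ be the Hellinger distance between their conditional laws of step $k+1$ given the past. For $\epsilon\in(0,1)$,
$$\tfrac12\|P-\tilde P\|\le2\sqrt\epsilon+P\Big(\sum_{k<m}h_k^2>\epsilon\Big).$$

*Proof.* Stop at the first $k$ with $\sum_{i\le k}h_i^2>\epsilon$, or at $m$. The square root of the likelihood ratio, divided by $\prod_{i<k}(1-h_i^2/2)$, is a martingale up to this time. So the stopped laws have affinity at least $1-\epsilon/2$, and their probabilities differ by at most $\sqrt\epsilon$. Apply this to any event intersected with not stopping early, and to the event of stopping early. ∎

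Let $K(x)=\frac12(1+x^2)^{-3/2}$ and $\hat f(u)=\int e^{iux}f(dx)$. For an infinitely divisible law $f$ of a variable $\varepsilon$, let $b_u$ be the drift in its Lévy–Khintchine formula with truncation at $1/|u|$. Define
$$q(u)=EK\big(u(\varepsilon-b_u)\big),\qquad \Omega(u)=\frac{|\hat f(u)|^2}{|\hat f(u)|+q(u)},\qquad \omega(t)=\sup_{u>0}\,(1\wedge tu)^2\,\Omega(u).$$
The function $\omega$ is nondecreasing, $\omega\le1$, and $\omega(xt)\le x^2\omega(t)$ for $x\ge1$. Also $|\hat f|^2/2\le\Omega\le|\hat f|$.

## 3. Translations of infinitely divisible laws

### 3.1. Regular laws

For a density $v$, $\|v'\|$ is its total variation as a function on $\mathbb R$.

**Definition 3.1.** An infinitely divisible law $f$ is *$\Gamma$-regular* if its Lévy measure equals $\int\mathrm{Law}(zV)\,\Pi(dz,dv)$. Here $\Pi$ is a measure on *marks* $(z,v)$, where $z\ne0$ and $v$ is the density of a variable $V\in[0,1]$, and
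$$\int(1\wedge z^2)\,d\Pi<\infty,\qquad \int\|v'\|\,\mathbf 1\{\|v'\|>\Gamma\}\,d\Pi\le\Gamma.$$

For a kernel $\phi$ write $\phi_r=\phi(\cdot/r)/r$. Put
$$\mathcal K_rg=rK_r*g,\qquad d_r(g,\tilde g)=\sup_y\Big|\sqrt{\mathcal K_rg(y)}-\sqrt{\mathcal K_r\tilde g(y)}\Big|.$$
The distance $d_r$ is at most $h$. It does not increase when both arguments are convolved with the same probability measure. A *dyadic* number is an integer power of 2.

### 3.2. The Hellinger modulus

**Theorem 3.2.** There is an absolute constant $C_0$ with the following property. Let $C_0\le\ell\le\Gamma\le e^{\ell/C_0}$, let $f$ be $\Gamma$-regular, and let $t>0$.

(i) $h_f(t)^2\le\Gamma^{C_0}(\omega(t)+e^{-\ell})$.

(ii) Let $\mu$ be a probability measure on $[t,\infty)$ with $d_r(f,f*\mu)\le\eta$ for all dyadic $r\in[e^{-6\ell}t,e^{2\ell}t]$. Then $\omega(t)\le\Gamma^{C_0}(\eta^2+e^{-\ell})$.

**Remark 3.3.** A point mass at $t$ in (ii) gives the converse of (i), so $\omega$ determines the Hellinger modulus. By Khinchine's representation of monotone densities, every self-decomposable law is $2$-regular.

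### 3.3. Proofs

We write $x\lesssim y$ if $x\le\Gamma^Cy$ with an absolute $C$. For $r\le R$ and $j\le2$,
$$|K^{(j)}|\le CK,\quad K(x)\le CK(y)(1+|x-y|)^3,\quad K_r*K_R\asymp K_R,\quad K_R\le(R/r)^2K_r.\tag{1}$$
The transform $\hat K(u)$ is $|u|$ times the modified Bessel function of the second kind of order one at $|u|$. It is positive, smooth off zero, and at most $Ce^{-|u|/2}$. We also use
$$|\kappa*s|^2\le(|\kappa|*F)\,\big(|\kappa|*(|s|^2/F)\big)\qquad(F>0),\tag{2}$$
$$x^2/y\le2x^2/(y+z)+z\qquad(|x|\le y,\ z\ge0).\tag{3}$$

Let $\mathcal B_r=\{1/2\le r|u|\le2\}$. Fix real even Schwartz functions $\psi$ and $\chi$ as follows. The transform $\hat\psi$ is supported in $\mathcal B_1$, and $\sum_{r\text{ dyadic}}\hat\psi(ru)=1$ for $u\ne0$. The transform $\hat\chi$ equals 1 on $\mathcal B_1$ and has compact support avoiding zero. Then $\|\chi_r*g\|\le Cr\|g'\|$.

If $s_f^2$ is the Gaussian variance of $f$, put
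$$\Psi(R)=s_f^2/R^2+\int(1\wedge z^2/R^2)\,d\Pi .$$
The function $\Psi$ is continuous and nonincreasing, and $R^2\Psi(R)$ is nondecreasing.

#### 3.3.1. Smoothing by many jumps

We use the following result of [4]: the convolution of three probability densities of variation at most $\beta$ has Fisher information $I\le3\beta^2/2$. Recall that $h_g(t)^2\le It^2/4$ for a density $g$ with Fisher information $I$.

**Lemma 3.4.**

(a) For each $R>0$, $f=f_0+f_1$ with nonnegative measures satisfying $\|f_0\|\le4e^{-\Psi(R)/4}$ and $\|f_1'\|\le7\Gamma/R$.

(b) If $\Psi(R)\ge\Gamma^2$, then $h_f(t)^2\lesssim t^2/R^2+e^{-\ell}$.

(c) If $\Psi(r)>\Gamma^6$, then $\|\psi_r*f\|\le Ce^{-2\ell}$ and $|\hat f|\le e^{-2\ell}$ on $\mathcal B_r$.

*Proof.* Marks with $\|v'\|>\Gamma$ have total mass at most one. For any other mark, the level sets of $v$ represent it as a mixture of uniform laws on intervals $J$. The coarea formula gives $E|J|^{-1}=\|v'\|/2$, so $|J|\ge1/\Gamma$ with probability at least $1/2$.

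Condition on the Poisson process of marks, on these intervals, and on the jumps of the exceptional marks. Then $\varepsilon$ is log-concave with variance at least $D^2/12$, where $D^2=s_f^2+\sum z^2|J|^2$. Its density is therefore at most $\sqrt{12}/D$ and has variation at most $7/D$. The exponential formula gives
$$Ee^{-\Gamma^2D^2/R^2}\le e^{-(\Psi(R)-1)/4}.$$
Splitting according to whether $D\le R/\Gamma$ proves (a).

For (b), apply (a) to the third convolution root of $f$, and use [4] for the product of the three smooth parts.

For (c), apply (a) with $R=\Gamma^2r$ to the convolution root $g$ of order $\lceil\ell\rceil$. Its function $\Psi$ is at least $\Gamma/2$ at $R$. Hence $\|\chi_r*g\|\le C/\Gamma\le e^{-2}$. Now take the $\lceil\ell\rceil$th convolution power. ∎

#### 3.3.2. Localization

Split the marks at a level $R$. Let $\nu_R$ be the Lévy measure produced by the marks with $|z|>R$, and let $\Lambda$ be its mass. Let $\varepsilon^\circ$ be $\varepsilon$ with these jumps removed, and put $x_0=E\varepsilon^\circ$ and $g=e^{-\Lambda}\mathrm{Law}(\varepsilon^\circ)$. With the convolution exponential,
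$$f=g*\exp(\nu_R),\qquad \operatorname{Var}\varepsilon^\circ\le R^2\Psi(R),\qquad\|\nu_R'\|\le\Gamma(1+\Lambda)/R.\tag{4}$$

**Lemma 3.5.** Let $H\ge\Gamma(1+\Lambda)$ and $\bar f=\sum_{j\ge0}H^{-j}\nu_R^{*j}*f$. Then $\nu_R*\bar f\le H\bar f$ and $f\le\bar f\le2f+f^\flat$, where $f^\flat\ge0$ and $\|f^\flat\|\le e^{-2\ell}$.

*Proof.* Only the last bound needs proof. Let $N$ count the marks above $R$. By Mecke's formula,
$$\nu_R^{*j}*f=E[N(N-1)\cdots(N-j+1);\ \varepsilon\in\cdot\,].$$
The event $N\le H/2$ contributes at most $2f$ to $\bar f$. The rest has mass
$$\sum_j(\Lambda/H)^jP(N+j>H/2)\le4(4e/\Gamma)^{H/4}\le e^{-2\ell}.\qquad∎$$

**Lemma 3.6.** Suppose $\Psi(r)\le\Gamma^6$. Split at $R=\Gamma^{16}r$ and take $H=2\Gamma^7$.

(a) On $\mathcal B_r$ we have $\hat g(u)=e^{ix_0u+\lambda(u)}$ with $|\lambda'|\le2\Gamma^{38}r$ and $|\lambda''|\le\Gamma^{38}r^2$. Moreover,
$$|\hat g(u)|\asymp|\hat f(u)|\lesssim q(u),\qquad q(u)\lesssim\mathcal K_rf(x_0)\lesssim q(u).$$

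(b) Let $r'\ge r$ and $\bar F=K_{r'}*\bar f$. Let $[s]$ denote either $(\int|s|^2/\bar F)^{1/2}$ or $\sup|s|/\bar F^{1/2}$. If $\phi$ is a Schwartz function with $\hat\phi$ supported in $\mathcal B_r$, then
$$[\phi*f-\phi*g]\le C\Gamma^{-1}[\phi*g].$$

*Proof.* (a) By (4), $\operatorname{Var}\varepsilon^\circ\le\Gamma^{38}r^2$ and $\|\nu_R'\|\le2\Gamma^{-9}/r$. The first bound controls $\lambda''$, and $\lambda'(0)=0$. The second gives $|\hat\nu_R|\le4\Gamma^{-9}$ on $\mathcal B_r$, so $|\hat g|\asymp|\hat f|$.

Changing the truncation in the Lévy–Khintchine formula gives $|b_u-x_0|\le R\Psi(r/2)+2r\Lambda\lesssim r$. So (1) compares $q(u)$ with $\mathcal K_rf(x_0)$. By Chebyshev's inequality, $\mathcal K_rf(x_0)\gtrsim e^{-\Lambda}\ge|\hat g(u)|$.

(b) Put $\kappa=\chi_r*\nu_R$. Then $\|\kappa\|\le C\Gamma^{-9}$. By (1) and Lemma 3.5,
$$|\kappa|*\bar F\le C\nu_R*\bar F\le C\Gamma^7\bar F.$$
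By (2), convolution with $\kappa$ has operator norm at most $C/\Gamma$ for both norms. Since $\hat\kappa=\hat\nu_R$ on $\mathcal B_r$, we have $\phi*f=\exp(\kappa)*\phi*g$. Expanding the exponential proves the claim. ∎

Write $F_r=K_r*f$ and $\alpha(r)^2=\int(\psi_r*f)^2/F_r$. Since $|\psi|\le CK$, always $\alpha(r)\le C$.

**Lemma 3.7.** $\alpha(r)^2\lesssim\sup_{\mathcal B_r}\Omega+e^{-2\ell}$.

*Proof.* If $\Psi(r)>\Gamma^6$, use $\alpha(r)^2\le C\|\psi_r*f\|$ and Lemma 3.4(c). Otherwise take $r'=r$ and the integral norm in Lemma 3.6. By (1), Plancherel's identity and the bounds on $\lambda',\lambda''$,
$$[\psi_r*g]^2\le\frac{C}{\bar F(x_0)}\int(\psi_r*g)(y)^2\Big(1+\frac{(y-x_0)^4}{r^4}\Big)dy\lesssim\frac{\sup_{\mathcal B_r}|\hat g|^2}{r\bar F(x_0)}\lesssim\sup_{\mathcal B_r}\Omega .$$
The last step uses $r\bar F(x_0)\ge\mathcal K_rf(x_0)$ and Lemma 3.6(a). By Lemma 3.6(b), the same bound holds for $[\psi_r*f]^2$. Finally, (3) with $z=K_r*f^\flat$ gives $\alpha(r)^2\le C[\psi_r*f]^2+Ce^{-2\ell}$. ∎

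#### 3.3.3. The finest scales

Let $\omega_*(t)$ be the supremum defining $\omega(t)$, restricted to $e^{-\ell}\le tu\le e^{5\ell}$.

**Lemma 3.8.** Both $\omega(t)$ and $h(f,F_\zeta)^2$, for $\zeta\le e^{-5\ell}t$, are at most $C(\omega_*(t)+e^{-\ell})$.

*Proof.* Put $Q(r)=\sup\mathcal K_rf$ and $w=e^{-3\ell}t$. We first show
$$Q(w)\le C\omega_*(t)+e^{-\ell}.\tag{5}$$
Assume $Q(w)>e^{-\ell}$, and let $r$ maximize $Q(r)/\sqrt r$ over $\{2^iw:i\ge0\}$. Then $Q(r)\ge Q(w)$ and $r\le e^{2\ell}w$. Also $Q(Ar)\le\sqrt A\,Q(r)$ for dyadic $A\ge1$.

Take a Schwartz function $\vartheta$ with $0\le\hat\vartheta\le1$ and $\hat\vartheta=1$ on $[-1,1]$. For a large absolute $A$, (1) gives
$$|\vartheta_{Ar}*\mathcal K_rf|\le CQ(Ar)/A\le Q(r)/2.$$
Fourier inversion therefore yields
$$Q(r)\le Cr\int_{|u|\ge1/(Ar)}\hat K(ru)|\hat f(u)|\,du.$$
The range $|u|>4\ell/r$ contributes at most $Ce^{-2\ell}$. Hence $|\hat f(u)|\ge cQ(r)$ for some $u\in[1/(Ar),4\ell/r]$. For this $u$ we have $q(u)\le Q(Ar)\le CQ(r)$, so $\Omega(u)\ge cQ(r)$. Since $1\le tu\le e^{5\ell}$, (5) follows.

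Next we write $f=f_0+f_1$ with
$$\|f_0\|\le CQ(w)+e^{-\ell},\qquad \|f_1'\|\lesssim1/w,\quad\text{so that}\quad\|f_1'\|\le e^{4\ell}/t.$$
Let $R=w/\Gamma^3$. If $\Psi(R)>\Gamma^6$, use Lemma 3.4(a). Otherwise take $f_0=g$ from (4). Then $\operatorname{Var}\varepsilon^\circ\le w^2$, so $\|g\|\le CQ(w)$. The remainder is $\nu_R$ convolved with a measure of mass at most one, so $\|f_1'\|\le\|\nu_R'\|$.

It follows that $\|f-F_\zeta\|\le2\|f_0\|+Ce^{-\ell}$, and that $|\hat f(u)|\le\|f_0\|+e^{-\ell}$ for $tu\ge e^{5\ell}$. Frequencies with $tu\le e^{-\ell}$ contribute at most $e^{-2\ell}$ to $\omega(t)$. Now apply (5). ∎

#### 3.3.4. Proof of Theorem 3.2

(i) Put $D_r=\sqrt{F_r}-\sqrt{F_{2r}}$ and $\beta(r)=\|D_r\|_2+r\|D_r'\|_2$. We have $F_r\asymp F_{2r}$ and $|F_r'|\le CF_r/r$. Hence
$$\beta(r)^2\le C\sum_\phi\int(\phi_r*f)^2/F_r,$$
where $\phi$ runs over $K-K_2$ and its derivative. For dyadic $r$ and $p$,
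$$|\phi_r*\chi_p|\le C\frac prK_r\quad(p\le r),\qquad|\phi_r*\chi_p|\le C\frac{r^2}{p^2}\log\frac pr\;K_p\quad(p>r).\tag{6}$$

The first bound follows by integration by parts. For the second, rescale to $p=1$. As $\phi=K-K_2$ is even with integral zero,
$$2\phi_r*\chi(x)=\int\phi_r(y)\{\chi(x+y)+\chi(x-y)-2\chi(x)\}\,dy.$$
Use $|\phi_r(y)|\le Cr^2(r+|y|)^{-3}$, with Taylor's formula for $|y|\le1$ and $K*K\le CK$ for $|y|>1$. For the derivative of $K-K_2$, move the derivative onto $\chi$.

Now expand $\phi_r*f=\sum_p(\phi_r*\chi_p)*(\psi_p*f)$ and apply (2) with $F=F_p$. By (1) and (6), the ratio $(|\phi_r*\chi_p|*F_p)/F_r$ is at most $Cp/r$ for $p\le r$, and at most $C\log(p/r)$ for $p>r$. Thus
$$\beta(r)\le C\sum_{j\in\mathbb Z}(1+|j|)2^{-|j|}\alpha(2^jr).$$
Lemma 3.7 gives $\alpha(p)\lesssim(1+p/t)\sqrt{\omega(t)}+e^{-\ell}$. Use this for $|j|\le2\ell$, and use $\alpha\le C$ otherwise. We obtain
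$$\beta(r)\lesssim(1+r/t)\big(\sqrt{\omega(t)}+e^{-\ell}\big).$$

Choose dyadic numbers $\zeta\asymp e^{-5\ell}t$ with $\zeta\le e^{-5\ell}t$, and $\bar r\asymp e^\ell t$. Telescoping $\sqrt{F_\zeta}$ gives
$$h_f(t)\le2h(f,F_\zeta)+2\sum_{\zeta\le r<\bar r}(1\wedge t/r)\beta(r)+Ct/\bar r .$$
The sum has $O(\ell)$ terms, and Lemma 3.8 bounds the first term. This proves (i).

(ii) By Lemma 3.8 it suffices to bound $(1\wedge tu)^2\Omega(u)$ for $e^{-\ell}\le tu\le e^{5\ell}$. Choose a dyadic $r$ with $2/3\le ru\le4/3$. By Lemma 3.4(c) we may assume $\Psi(r)\le\Gamma^6$. In the notation of Lemma 3.6 put
$$r'=\Gamma^{40}r,\qquad j=\lceil\Gamma^2r'/t\rceil,\qquad\mu_j=\mu^{*j},\qquad\eta_j=j\eta,\qquad q'=\mathcal K_{r'}f(x_0).$$
Then $d_r(f,f*\mu_j)\le\eta_j$, and $\mu_j$ lives on $[\Gamma^2r',\infty)$. Also $q(u)\lesssim q'\lesssim q(u)$. Since $(1\wedge tu)j\lesssim1$, it is enough to show $\Omega(u)\lesssim\eta_j^2+e^{-\ell}$. As $\Omega(u)\le|\hat f(u)|\lesssim q'$, we may assume
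$$q'\ge(r'/r)\eta_j^2+e^{-2\ell}.\tag{7}$$

Let $\varpi$ be a smooth probability density supported in $[-1,1]$, and set
$$\phi(y)=\int\varpi(\xi)e^{-i(u+\xi/r')y}d\xi,\qquad s=\phi*f,\qquad\Phi=|\hat g(u)|.$$
Then $\hat\phi$ is supported in $\mathcal B_r$, and
$$|\phi*g(y)|=\Phi\,\Big|\int\varpi(\xi)e^{-i\xi(y-x_0)/r'}e^{\lambda(u+\xi/r')-\lambda(u)}d\xi\Big|.$$
By Lemma 3.6(a), the last exponential is $1+O(\Gamma^{-2})$ and has two bounded derivatives in $\xi$. Hence $|\phi*g(x_0)|\ge\Phi/2$ and $|\phi*g(y)|\le C\Phi(1+|y-x_0|/r')^{-2}$.

By (1), the supremum norm of Lemma 3.6(b) satisfies $[\phi*g]\le C\Phi/\bar F(x_0)^{1/2}$. That lemma and (1) now give
$$|s(x_0)|\ge\Phi/3,\qquad |s(y)|\le C\Gamma^{-1}\Phi\big(\bar F(y)/\bar F(x_0)\big)^{1/2}\quad\text{for }|y-x_0|\ge\Gamma^2r'.\tag{8}$$

We have $\mathcal K_r(f*\mu_j)\le2\mathcal K_rf+2\eta_j^2$. Convolving with $K_{r'}$ and using (1), (7) and Lemma 3.5 yields $\bar F*\mu_j(x_0)\le C\bar F(x_0)$. By (8) and Jensen's inequality, $|s*\mu_j(x_0)|\le C\Phi/\Gamma$. Therefore
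$$\Phi\le4|s(x_0)-s*\mu_j(x_0)|.$$

Let $\Xi$ be the Schwartz function with transform $\hat\chi/\hat K$. Then $\phi=\phi*\Xi_r*K_r$ and $|\phi*\Xi_r|\le Cr'K_{r'}$. Consequently
$$\Phi\le C\frac{r'}r\,K_{r'}*|\mathcal K_rf-\mathcal K_r(f*\mu_j)|(x_0)\le C\frac{r'}r\,K_{r'}*\big(2\eta_j\sqrt{\mathcal K_rf}+\eta_j^2\big)(x_0)\lesssim\eta_j\sqrt{q'},$$
by Jensen's inequality and (7). Thus $\Omega(u)\lesssim\Phi^2/q'\lesssim\eta_j^2$. ∎

## 4. Discrete observations: Adaptation

### 4.1. Estimator and observation scheme

Put $\ell=(\log n)^2$ and $M=\lceil e^\ell\rceil$. Let $\mathcal A$ be the family of closed subintervals of $[-M,M]$ with endpoints in $M^{-1}\mathbb Z$.

For $A\in\mathcal A$, let $n_A$ be the number of $k<n$ with $X_k\in A$. Over these indices, let $G_A^\gamma$ be the empirical law of $X_{k+1}-\gamma X_k$, and let $\mu_A^x$ be that of $xX_k$. Write $G^\gamma=G^\gamma_{[-M,M]}$.

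If the $\beta$-residuals were independent of the regressors, $G_A^\gamma$ would be close to $G^\beta*\mu_A^{\beta-\gamma}$. We therefore *accept* $\beta\in[0,1]$ if
$$\sqrt{n_A}\;d_r\big(G_A^\gamma,\;G^\beta*\mu_A^{\beta-\gamma}\big)\le\ell\tag{9}$$
for all $A\in\mathcal A$ with $n_A>0$, all dyadic $r\in[2^{-M},2^M]$, and all $\gamma$ with $|\gamma-\beta|\le M^7r$. The accepted set is closed. Let $\hat\rho_n$ be its largest element, or 1 if it is empty, and define
$$\hat a_n=-\Delta^{-1}\log\hat\rho_n .$$
The estimator uses no information about $L$.

### 4.2. Rate optimality

**Condition (M).** The measure $\nu$ is the sum of a finite measure and a measure with a density that is nonincreasing in $|x|$ on each half-line.

This allows any Gaussian part and any compound Poisson part. It covers stable, tempered stable, normal inverse Gaussian, gamma and variance gamma processes. Set
$$\Gamma=\ell\quad\text{under (M)},\qquad\Gamma=\ell\max(1,\Delta^{-1})\quad\text{otherwise}.$$
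With $\omega$ computed from the innovation law at $a$, put
$$I_n(\delta)=\sum_{k<n}\omega\big(\delta\Delta(1+|X_k|)\big).$$

**Theorem 4.1.** There is an absolute constant $C$ such that, under Assumption 2.1:

(i) With $P_n^a$-probability tending to one, $|\hat a_n-a|\le\delta$ for every $\delta\in[e^{-n^3},1]$ satisfying $I_n(\delta)\ge\Gamma^C$.

(ii) If $\Gamma^CE_aI_n(|\tilde a-a|)\to0$, then $\|P_n^a-P_n^{\tilde a}\|\to0$.

(iii) The estimator $\hat a_n$ has price at most $\Gamma^C$ at $L$.

**Remark 4.2.** If $L_1$ and $X_0$ have finite variance, then $I_n(\delta)\ge n\omega(\delta\Delta)$ and $E_aI_n(\delta)=O(n\omega(\delta\Delta))$. The optimal rate then solves $n\,\omega(\delta\Delta)=1$, up to a factor $\Gamma^{\pm C}$ in $n$. Part (iii) also covers heavy tails, where the information is random.

### 4.3. Proofs

Multiplicative constants $c,C$ may now depend on $L$, $X_0$, $\sup\Delta_n$ and the compact drift set. Since $\Gamma\to\infty$, they are absorbed in $\lesssim$, and exponents of $\Gamma$ remain absolute. Since $\Gamma\le n\ell$ eventually, $n\Gamma^Ce^{-\ell}\to0$ for every fixed $C$. Passing to subsequences, we assume that $a$ converges.

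Under (M) we may take the monotone part of $\nu$ supported in $[-1,1]$. By Khinchine's representation, its jumps are of the form $zU$ with $U$ uniform on $[0,1]$ and $z$ drawn from a Lévy measure. All other jumps, and all jumps when (M) is not assumed, are written as $zU$ with $U=1$.

The jumps of $\varepsilon$ are then $zV$, where $V=Ue^{-aS}$ and $S$ is uniform on $[0,\Delta]$. In the first case $\|v'\|\le2/\rho$. In the second $\|v'\|=2/(a\Delta\rho)$, and under (M) these marks have mass $O(\Delta)$. Hence $f$ is $\Gamma$-regular for large $n$, and Theorem 3.2 applies.

#### 4.3.1. The regressors

Let $X^*$ be the stationary solution driven by the same $L$, so that $X_k-X_k^*=\rho^k(X_0-X_0^*)$.

**Lemma 4.3.** The continuous-time process $X^*$ is strongly mixing, uniformly in $a$. There are two fixed disjoint compact intervals such that, with probability tending to one, each contains at least $cn$ of $X_0,\dots,X_{n-1}$, and $\max_{k\le n}|X_k|<M$.

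*Proof.* Mixing is known [19], but we need uniformity. The stationary laws are nondegenerate and weakly continuous in $a$, hence tight. The law of $\int_0^{s_0}e^{-as}dL_s$ has the form $f_0+f_1$ with $\|f_0\|\le e^{-cs_0}$ and $\|f_1'\|\le C(s_0)$. To see this, use the Gaussian part, or one jump above a fixed size. For $s>s_0$, the time-$s$ laws started at $x$ and $y$ thus differ by at most $2e^{-cs_0}+C(s_0)e^{-as}|x-y|$. This proves uniform mixing.

Choose two disjoint intervals whose interiors are charged by the limiting stationary law. The counts follow from Chebyshev's inequality, because $T_n\to\infty$ and $X_k-X_k^*$ is small for all but $o(n)$ indices.

Finally, integration by parts gives $|\varepsilon|\le2\sup_{s\le\Delta}|L_s|$ in law. This supremum has a bounded moment of order $\kappa$ ([21], Theorem 25.18). Since $|X_k|\le|X_0|+\sum_{i\le n}|\varepsilon_i|$ and $M$ exceeds every power of $n$, the last claim follows. ∎

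#### 4.3.2. The upper bound

**Lemma 4.4.** With probability tending to one,
$$\sqrt{n_A}\;d_r\big(G_A^\gamma,\;f*\mu_A^{\rho-\gamma}\big)\le\ell/2$$
for all $A$ and $r$ in (9) and all $\gamma$ with $|\gamma-\rho|\le M^7r$.

*Proof.* Put $\xi_k=\mathbf 1_A(X_k)K((X_{k+1}-\gamma X_k-y)/r)\in[0,1]$ and $S=\sum\xi_k$. Let $V$ be the sum of the conditional means of the $\xi_k$ given the past. We must bound $|\sqrt S-\sqrt V|$.

Rounding $y$ to $rM^{-2}\mathbb Z$ and $\gamma$ to $\rho+rM^{-3}\mathbb Z$ changes each summand by a factor $1+O(M^{-2})$. So it suffices to treat these grids. There are $O(M^{15})$ triples $(A,r,\gamma)$.

For each triple, $\sum_y\xi_k\le CM^2$. Call $y$ activated once some $\xi_k$ or its conditional mean exceeds $1/n$. At most $Cn^2M^2$ points are ever activated. Up to and including activation, $S$ and $V$ are at most 2.

For the sums after activation, $\exp(\pm\lambda S-(e^{\pm\lambda}-1)V)$ is a supermartingale. Take $z=21\ell$, and use a union bound over activated points, triples, and dyadic $\lambda\in[1/n,1]$. With probability tending to one, $|S-V|\le\lambda V+z/\lambda$ in all cases. Optimizing $\lambda$ gives $|\sqrt S-\sqrt V|\le C\sqrt\ell$. Restoring the initial terms adds a constant. ∎

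*Proof of Theorem 4.1(i).* Work on the events of Lemmas 4.3 and 4.4. The triangle inequality shows that $\rho$ is accepted.

Suppose $\beta$ is accepted and $|\beta-\rho|\ge c_0\delta\Delta$, where $c_0$ is a small constant. Let $A,A'\in\mathcal A$ be at distance $x\ge c$, with $N=\min(n_A,n_{A'})\ge1$. Label them so that
$$\mu=\mu_A^{\beta-\rho}*\mu_{A'}^{\rho-\beta}\quad\text{lives on }[t,\infty),\qquad t=|\beta-\rho|x.$$
Every dyadic $r\in[e^{-6\ell}t,e^{2\ell}t]$ lies in $[2^{-M},2^M]$ and satisfies $|\beta-\rho|\le M^7r$. Combine (9) with Lemma 4.4, first for $(A,\gamma=\rho)$ and then for $(A',\gamma=\beta)$. This gives
$$d_r\big(f,\,G^\beta*\mu_A^{\beta-\rho}\big)\le\frac{3\ell}{2\sqrt N},\qquad d_r\big(G^\beta,\,f*\mu_{A'}^{\rho-\beta}\big)\le\frac{3\ell}{2\sqrt N}.$$
Hence $d_r(f,f*\mu)\le3\ell/\sqrt N$. Theorem 3.2(ii) yields $N\omega(\delta\Delta x)\lesssim1$.

Let $N_i$ count the $k<n$ with $2^i\le1+|X_k|<2^{i+1}$. Only $i\le2\ell$ occur. If $N_i>0$, there are $A,A'$ with $x\ge c2^i$ and $N\ge cN_i$. For bounded $i$, take the two intervals of Lemma 4.3, slightly enlarged. For large $i$, pair one of them with $[2^i-1,M]$ or $[-M,1-2^i]$.

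Thus $N_i\,\omega(\delta\Delta2^i)\lesssim1$ for every $i$, and so $I_n(\delta)\lesssim1$. If $I_n(\delta)\ge\Gamma^C$ with $C$ large, we conclude that $|\hat\rho_n-\rho|<c_0\delta\Delta$. This implies $|\hat a_n-a|\le\delta$. ∎

#### 4.3.3. The lower bound

Changing $a$ alters the law of the innovations as well as their location. The next lemma shows that this adds little information. Put $\delta=|\tilde a-a|$ and $W(x)=\omega(\delta\Delta(1+|x|))$.

**Lemma 4.5.** The one-step laws from $x$ under $a$ and $\tilde a$ have squared Hellinger distance $\lesssim W(x)+EW(\varepsilon)+e^{-\ell}$.

*Proof.* Since $|\hat f(1)|\ge c$, we have $(\delta\Delta)^2\le CW(0)$. Since $\Psi(1)\le C$, either $\Psi(R)=\Gamma^3$ for some $R<1$, or $\sigma=0$ and $\Pi$ has mass at most $\Gamma^3$. In the second case set $R=0$.

Decompose $L$ into a drift, a centred part carrying the Gaussian component and the marks $|z|\le R$, and the jumps with marks $|z|>R$. The drift coefficient is at most $C\Gamma^3/\Delta$. We change $a$ to $\tilde a$ in one part at a time.

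*Large marks.* Let $\tilde\nu_R$ be their Lévy measure under $\tilde a$, and put $\tilde f=f*\exp(\tilde\nu_R-\nu_R)$. The law of $V$ changes in total variation by at most $2\delta\Delta$ when $U$ is uniform, and by at most $C\delta$ when $U=1$. Hence $\epsilon:=\|\tilde\nu_R-\nu_R\|\lesssim\delta\Delta$. We may assume $\epsilon\le1$, as otherwise the lemma is trivial. Then
$$\tilde f-f=e_1+e_2,\qquad e_1=(\tilde\nu_R-\nu_R)*f,\qquad\|e_2\|\le\epsilon^2.$$
Apply Lemma 3.5 with $H=2\Gamma^4$, and put $e_3=|e_2|+f^\flat$. We get
$$w:=(\nu_R+\tilde\nu_R)*f=2\nu_R*f+e_1\le4H(f+\tilde f+e_3).$$
By (3) with $z=e_3$,
$$h(f,\tilde f)^2\le16H\int e_1^2/w+5\|e_3\|.$$
Joint convexity of $(x,y)\mapsto x^2/y$ and Theorem 3.2(i) give
$$\int e_1^2/w\le2\int_{|z|>R}E\,h_f\big(zU(e^{-aS}-e^{-\tilde aS})\big)^2d\Pi\lesssim\int_{|z|>R}\omega(\delta\Delta|z|)\,d\Pi+e^{-\ell}.$$

The marks with $|z|\le1$ contribute at most $\Gamma^3W(0)$. The marks with $|z|>1$ have bounded mass. Given that exactly one of them occurs, $1+|\varepsilon|\ge c|z|$ with probability at least $1/4$. So they contribute at most $CEW(\varepsilon)$.

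*Small marks, if $R>0$.* Split the centred part into two independent halves and change them in turn. Each change moves the innovation by a variable with second moment at most $C(\delta\Delta)^2R^2\Gamma^3$. The rest of the innovation is independent of that half, is $\Gamma$-regular, and has $\Psi(R)\ge\Gamma^2$. By convexity and Lemma 3.4(b), each change costs $\lesssim(\delta\Delta)^2+e^{-\ell}$.

*Location.* The changes in $\rho x$ and in the drift term form a translation of size $\lesssim\delta\Delta(1+|x|)$. By Theorem 3.2(i), translating $f$ by this amount costs $\lesssim W(x)+e^{-\ell}$. The triangle inequality finishes the proof. ∎

*Proof of Theorem 4.1(ii) and (iii).* Since $\varepsilon_{k+1}=X_{k+1}-\rho X_k$,
$$W(\varepsilon_{k+1})\le4W(X_k)+4W(X_{k+1}).\tag{10}$$
Thus $(n-1)EW(\varepsilon)\le8E_aI_n(\delta)$, and (ii) follows from Lemmas 2.3 and 4.5.

For (iii), let $B=\Gamma^C$ and $m=\lfloor n/B\rfloor$, and suppose $\|P_m^a-P_m^{\tilde a}\|\ge c$. By the same two lemmas there is an absolute $C_1$ such that, along subsequences, one of the following holds:
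$$mEW(\varepsilon)\ge\Gamma^{-C_1},\qquad\text{or}\qquad P\Big(\sum_{k<m}W(X_k)\ge\Gamma^{-C_1}\Big)\ge c'>0 .$$

In the first case, apply Chebyshev's inequality to the i.i.d. variables $W(\varepsilon_k)\in[0,1]$. Together with (10), this gives $I_n(\delta)\ge cB\Gamma^{-C_1}$ with probability tending to one.

In the second case, note that $1+|X_k|$ and $1+|X_k^*|$ differ by a factor at most $1+|X_0-X_0^*|$. With probability tending to one, all $W(X_k)$ and $W(X_k^*)$ therefore differ by a factor at most $\Gamma$. Cut the sample into $\lfloor B\rfloor$ blocks of length $m$. In each block, $\sum W(X_k^*)\ge\Gamma^{-C_1-1}$ with probability at least $c'/2$.

The fraction of pairs of blocks within time $s$ of each other is $O(1/B+s/T_n)$. By mixing and Chebyshev's inequality, a fixed positive fraction of the blocks satisfy this bound, with probability tending to one. Hence $I_n(\delta)\ge cB\Gamma^{-C_1-2}$.

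In both cases, $I_n(\delta/\ell)\ge\ell^{-2}I_n(\delta)$ exceeds the threshold of (i) when $C$ is large. So $|\hat a_n-a|\le\delta/\ell$ with probability tending to one. ∎

## 5. Discrete observations: Irregular jumps

### 5.1. Impossibility of adaptation

Without (M), the price in Theorem 4.1 contains a power of $1/\Delta$. Such a power is necessary.

**Theorem 5.1.** Let $\Delta_n\to0$, $T_n\to\infty$ and $X_0=1$, and put $c_*=10^{-7}$. For every estimator there is a Lévy process of finite variation with bounded jumps at which the estimator does not have price at most $\Delta_n^{-c_*}$.

**Remark 5.2.** For $\Delta_n=n^{-\gamma}$ with $0\le\gamma<1$, Theorems 4.1 and 5.1 show that a price $n^{o(1)}$ can be achieved for all $L$ in Assumption 2.1 if and only if $\gamma=0$.

### 5.2. Proofs

The construction produces rare innovations that lie in very narrow windows. More frequent, blurred innovations surround them. A statistician who knows $L$ knows which windows are free of blurred innovations. The sample is too small to learn this.

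#### 5.2.1. Construction

Fix a large $n$ and put
$$d=\lfloor\tfrac1{20}\log(1/\Delta)\rfloor,\qquad\vartheta=\tfrac1{400},\qquad\lambda=\lfloor\vartheta d/20\rfloor,\qquad p=e^{1.1\lambda}/n,$$
$$w=e^{-11d},\qquad t=we^{-0.7\lambda},\qquad\theta=d^4t,\qquad\delta=n^{-10}\theta/\Delta .$$
Then $\Delta\le e^{-20d}$, $d\le\log n$ and $n^{-10}\le\delta\le n^{-9}$. We compare $a=1$ with $\tilde a=1+\delta$.

Choose $g\in[1,2]^d$ such that the numbers $\langle y,g\rangle$, for $y\in\mathbb N_0^d$ with $|y|_1\le5d$, are $e^{-10d}$-separated. A uniformly random $g$ does this with high probability, since there are at most $2^{6d}$ such $y$.

Draw a *list* of $\lceil e^{3\lambda}\rceil$ independent vectors in $\{0,1\}^d$ with i.i.d. Bernoulli($\vartheta$) coordinates. Let $L^{(n)}$ be $n^{-10}$ times a compound Poisson process with the following jumps. For each jump, $U$ is uniform on $[-1,1]$ and $Z$ is chosen uniformly from the list.

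| Type | Jump | Mean number per step |
|---|---|---|
| A | $g_j$, $1\le j\le d$ | 1 each |
| B | $d^4+wU$ | $\lambda$ |
| C | $-\lambda d^4+\langle Z,g\rangle+wU$ | 1 |
| D | $tU$ | $d^2$ |
| E | $n^2U$ | $\log(1/p)$ |

The mean variation of $L^{(n)}$ per unit time is at most $n^{-6}$. Put $L_s=s+\sum_iL_s^{(n_i)}$, with independent terms and lists. Choose $n_1$ large and $n_{i+1}\ge n_i^{10}$. Also require $d(n_i)$ to exceed both $i$ and the total jump rate of the earlier terms.

Below, $n=n_i$, and innovations are measured in units of $n^{-10}$. Let $N_B,N_C,N_D$ be the numbers of jumps of these types in a step. Let $y$ be the vector of type A counts, with law $P_1=\mathrm{Poisson}(1)^{\otimes d}$. Discounting changes each jump by a relative amount at most $2\Delta$, which for types A to D is far below $t/d^4$.

#### 5.2.2. Testing with a known Lévy measure

**Lemma 5.3.** For almost all lists, $\liminf_i\|P_m^a-P_m^{\tilde a}\|>0$, where $m=\lfloor n\Delta^{c_*}\rfloor$.

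*Proof.* Let $\mathcal Y$ consist of the $y$ with $|y|_1\le2d$ that dominate no list vector coordinatewise. A Poisson vector dominates an independent Bernoulli vector with probability $(1-\vartheta/e)^d$. Moreover,
$$\lceil e^{3\lambda}\rceil(1-\vartheta/e)^d\le2e^{-\vartheta d/5},\qquad P_1(|y|_1>2d)\le e^{-d/3}.$$
By Markov's inequality and Borel–Cantelli, almost surely $P_1(\mathcal Y)\ge1/2$ for large $i$.

Let $I_y$ be the interval of radius $d^3t$ around $\langle y,g\rangle$, and put $\mathcal S=\bigcup_{y\in\mathcal Y}I_y$. Call step $k<m$ a *hit* if $X_k\in[1/2,2]$ and
$$R_k=n^{10}\big(X_{k+1}-e^{-\Delta}X_k-1+e^{-\Delta}\big)\in\mathcal S .$$
With probability tending to one, the later terms of $L$ contribute at most $t$ to every $R_k$. The earlier terms jump in a given step with probability at most $\Delta d$.

Under $a=1$ we have $E|X_k-1|\le\sum_in_i^{-6}$. So with probability at least $0.9$, half of the $X_k$ with $k<m$ lie in $[1/2,2]$. Each such step is a hit with conditional probability at least $cpe^{-\lambda}$. Indeed, it suffices that $y\in\mathcal Y$, $N_D\le2d^2$, no jump of type B, C or E occurs, and the other terms contribute at most $t$. Since $\Delta^{-c_*}\le e^{\lambda/20}$, we have $mpe^{-\lambda}\to\infty$. A hit therefore occurs with probability at least $0.9-o(1)$.

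Under $\tilde a$, steps with a type E jump produce at most $1/n$ hits in expectation. Among the other steps, those with an earlier-term jump or more than $3d^2$ jumps of $L^{(n)}$ have expected number at most $np(\Delta d+e^{-cd^2})\to0$. In each remaining step with $X_k\in[1/2,2]$,
$$R_k=(N_B-\lambda N_C)d^4+\langle y',g\rangle+e_k,\qquad|e_k|\le e^{-10d}/2 .$$
Here $y'$ is $y$ plus the vectors $Z$ of the type C jumps, and $0\le\langle y',g\rangle\le6d^3$. There are three cases.

- If $N_B\ne\lambda N_C$, then $R_k$ is far from $\mathcal S$.
- If $N_B=\lambda N_C>0$, then $y'\notin\mathcal Y$, and separation excludes a hit.
- If $N_B=N_C=0$, the change of drift forces $e_k\in[-4\theta,-\theta/4]$, which also excludes a hit.

So the probability of a hit under $\tilde a$ tends to zero. ∎

#### 5.2.3. Testing with an unknown list

Let $\bar f$ be the innovation law of $L^{(n)}$ at $a=1$ when every type C jump uses a fresh Bernoulli vector $Z$.

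**Lemma 5.4.** $n\sup_{|x|\le\theta}h_{\bar f}(x)^2\to0$.

*Proof.* The part of $\bar f$ with a type E jump has variation at most $2/n^2$, so it is negligible. The rest is $p(f_s+f_b)$, where $f_s$ corresponds to $N_B=N_C=0$ and $f_b$ to the complement. By the triangle inequality it suffices to show
$$e^{1.1\lambda}\big(h_{f_b}(x)^2+h(f_s+f_b,f_b)^2\big)\to0 .$$

When $N_B+N_C\ge3$, the innovation contains three independent uniform variables of width at least $w$, and [4] applies. One or two such jumps occur with probability at most $C\lambda^2e^{-\lambda}$. Hence
$$h_{f_b}(x)^2\le C\theta^2/w^2+C\lambda^2e^{-\lambda}\theta/w\le Cd^8e^{-1.4\lambda}.$$

Next discard the part of $f_s$ where $|y|_1>2d$ or $N_D\notin[1,2d^2]$. Its mass is at most $2e^{-d/3}$. The remainder $f_s^\circ$ lives on the disjoint intervals $I_y$ with $|y|_1\le2d$. On $I_y$ its density is at most $e^{-\lambda}P_1(y)/t$.

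Let $P_2$ be the law of the type A counts plus an independent $Z$. Consider the event that $N_B=\lambda$, $N_C=1$, $N_D\le2d^2$, and this sum equals $y$. It has probability at least $cP_2(y)/\sqrt\lambda$. On it, the innovation is $\langle y,g\rangle+O(d^3t)$ plus a sum of $\lambda+1$ centred uniform variables of width comparable to $w$. That sum is symmetric and log-concave, with variance of order $\lambda w^2$. Therefore $f_b\ge cP_2(y)/(\lambda w)$ on $I_y$.

For $Y\sim\mathrm{Poisson}(1)$,
$$\sum_y\frac{P_1(y)^2}{P_2(y)}=\Big(E\frac1{1+\vartheta(Y-1)}\Big)^d\le e^{2\vartheta^2d}.$$
Consequently
$$h(f_s+f_b,f_b)^2\le2e^{-d/3}+\int\frac{(f_s^\circ)^2}{f_b}\le2e^{-d/3}+Cd^4e^{-1.3\lambda+2\vartheta^2d}.$$
Since $2\vartheta^2d\le0.1\lambda+1$, the claim follows. ∎

*Proof of Theorem 5.1.* We show that $P_n^a$ and $P_n^{\tilde a}$, averaged over the lists, merge in total variation. Reveal the other lists and the path of $L-L^{(n)}$ to the statistician. We make three changes to the $n$ innovations of $L^{(n)}$, each costing $o(1)$ in total variation.

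First, under $\tilde a$ replace their law by the one under $a$. This costs at most $2\delta$ per jump, and there are $O(n\log^2n)$ jumps on average.

Second, in each step with a type E jump, delete the other jumps of $L^{(n)}$. This costs $O(d^5/n^2)$ per step, whatever the list.

Third, the expected number of pairs of remaining type C jumps is at most $2e^{2.2\lambda}$. So with probability $1-O(e^{-0.8\lambda})$ no list position is used twice, and the vectors $Z$ may be replaced by fresh ones.

Undoing the second change, we obtain i.i.d. innovations with law $\bar f$ under both hypotheses. The conditional laws of a step now differ only by a translation. Its size is at most $\theta(|X_k|+V_k)$, where $V_k$ is the variation of $L-L^{(n)}$ during the step. Both $X_k$ and $V_k$ have bounded second moments. Lemmas 2.3 and 5.4, with the subadditivity of $t\mapsto h_{\bar f}(t)$, show that the averaged laws merge.

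Hence, for any estimator $\check a_n$, the average over the lists of
$$P_n^a(|\check a_n-a|\ge\delta/2)+P_n^{\tilde a}(|\check a_n-\tilde a|\ge\delta/2)$$
is at least $1-o(1)$ along $(n_i)$. If $\check a_n$ had price at most $\Delta^{-c_*}$ at every realization of $L$, Lemma 5.3 would force this sum to tend to zero almost surely. That contradicts dominated convergence. ∎

## 6. Examples

Assume finite variances as in Remark 4.2, and condition (M). Each rate below is attained by $\hat a_n$. Up to logarithmic factors in $n$, it cannot be improved even when $L$ is known.

### 6.1. Gaussian and stable-like noise

Suppose $-\log|Ee^{iuL_1}|\asymp|u|^\alpha$ as $|u|\to\infty$. The bounds $|\hat f|^2/2\le\Omega\le|\hat f|$ give $\omega(t)\asymp1\wedge t^2\Delta^{-2/\alpha}$. The rate is $n^{-1/2}\Delta^{1/\alpha-1}$, which equals $T_n^{-1/2}$ when $\sigma>0$. This recovers the known rates [18, 16], with no further relation between $n$ and $\Delta$.

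### 6.2. Gamma and variance gamma noise

Let the Lévy density be $c|x|^{-1}e^{-|x|}$, either on $(0,\infty)$ with $\theta=c\Delta$, or on $\mathbb R\setminus\{0\}$ with $\theta=2c\Delta$. In both cases $|\hat f(u)|\asymp u^{-\theta}$ for $u\ge1$.

In the gamma case, $\varepsilon$ lies between $\rho G$ and $G$ for a gamma variable $G$ of shape $\theta$, and $0\le b_u\le\theta/u$. So $q(u)\asymp u^{-\theta}$ for $\theta\le2$.

In the variance gamma case, $b_u=0$ and $\hat f>0$. Parseval's identity gives $q(u)\asymp u^{-1}\int_0^u(1+v)^{-\theta}dv$.

At a fixed step the optimal rate is therefore $n^{-1/\kappa}$, up to logarithms, where
$$\kappa=\min(\theta,2)\quad\text{(gamma)},\qquad\kappa=\min\{\max(\theta,2\theta-1),\,2\}\quad\text{(variance gamma)}.$$
When $\Delta\to0$, both cases give $\omega(t)\asymp t^\theta$ uniformly in $t\le1$. The optimal accuracy is then
$$\exp\Big(-(1+o(1))\frac{\log n}{\theta}\Big),$$
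and $\hat a_n$ attains the exact constant in this exponent without knowing $c$ or the type of the noise.

## References

[1] Amorino, C. and Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. *Scand. J. Stat.* 47.

[2] Barndorff-Nielsen, O.E. and Shephard, N. (2001). Non-Gaussian Ornstein–Uhlenbeck-based models and some of their uses in financial economics. *J. R. Stat. Soc. B* 63.

[3] Berger, D. (2018). On the integral modulus of infinitely divisible distributions. arXiv:1805.01641.

[4] Bobkov, S.G., Chistyakov, G.P. and Götze, F. (2014). Fisher information and the central limit theorem. *Probab. Theory Related Fields* 159.

[5] Brockwell, P.J., Davis, R.A. and Yang, Y. (2007). Estimation for nonnegative Lévy-driven Ornstein–Uhlenbeck processes. *J. Appl. Probab.* 44.

[6] Clément, E. and Gloter, A. (2015). Local asymptotic mixed normality property for discretely observed stochastic differential equations driven by stable Lévy processes. *Stochastic Process. Appl.* 125.

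[7] Compton, S. and Schramm, T. (2026). Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.

[8] Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

[9] Donoho, D.L. and Liu, R.C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* 19.

[10] Gloter, A., Loukianova, D. and Mai, H. (2018). Jump filtering and efficient drift estimation for Lévy-driven SDEs. *Ann. Statist.* 46.

[11] Gushchin, A., Pavlyukevich, I. and Ritsch, M. (2020). Drift estimation for a Lévy-driven Ornstein–Uhlenbeck process with heavy tails. *Stat. Inference Stoch. Process.* 23.

[12] Ibragimov, I.A. and Has'minskii, R.Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer.

[13] Jacod, J. and Shiryaev, A.N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

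[14] Kao, Y.-C., Xu, M. and Zhang, C.-H. (2024). Choosing the $p$ in $L_p$ loss: adaptive rates for symmetric mean estimation. *Proc. COLT.*

[15] Kreiss, J.-P. (1987). On adaptive estimation in stationary ARMA processes. *Ann. Statist.* 15.

[16] Kulyk, O.M. and Masuda, H. (2026). LAD estimation of locally stable SDE. arXiv:2603.28564.

[17] Lai, P.Y. and Lee, S.M.S. (2008). Ratewise efficient estimation of regression coefficients based on $L_p$ procedures. *Statist. Sinica* 18.

[18] Mai, H. (2014). Efficient maximum likelihood estimation for Lévy-driven Ornstein–Uhlenbeck processes. *Bernoulli* 20, 919–957.

[19] Masuda, H. (2004). On multidimensional Ornstein–Uhlenbeck processes driven by a general Lévy process. *Bernoulli* 10.

[20] Masuda, H. (2010). Approximate self-weighted LAD estimation of discretely observed ergodic Ornstein–Uhlenbeck processes. *Electron. J. Stat.* 4.

[21] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.

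[22] Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.
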